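\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\newenvironment{cproof}{\proof[Proof of claim]}{\endproof}

\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Odd}[1]{\Gcal^{\mathrm{odd}}_{#1}}
\newcommand{\ctd}{\overline{\mathsf{td}}}
\newcommand{\cdef}{\chi_{\Delta}}
\newcommand{\cclu}{\chi_{\star}}
\newcommand{\bigc}{\mathsf{big}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\fvs}{\mathsf{fvs}}

\title{Improper colorings of odd-minor-free graphs\\ via bipartite tree decompositions}
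\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how many colors are needed for the graphs that exclude a fixed graph $H$ as an odd-minor, when monochromatic components must have bounded degree (\emph{defect}) or bounded size (\emph{clustering}). Hickingbotham, Kang, Oum, Steiner, and Wood conjectured that $h-1$ colors suffice for bounded defect and $2h-2$ for bounded clustering, where $h$ is the connected tree-depth of $H$. We disprove this conjecture: its defective part fails for every $h\geq3$, already on graphs of bounded treewidth. We also prove that $4h-4$ colors suffice for bounded clustering. This improves the previous bound of $3\cdot2^h-4$ and is optimal up to a factor of two. The proof replaces the bipartite bags of a tree decomposition by sparse gadgets, which reduces clustered coloring of $H$-odd-minor-free graphs, without losing any color, to the case where a clique minor is excluded as well.
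\end{abstract}

\section{Introduction}\label{sec-intro}

Odd-minors are the minors that preserve the parity of cycles: the contracted edges are required to form an edge cut. Excluding an odd-minor is much weaker than excluding a minor, since no bipartite graph has $K_3$ as an odd-minor. Gerards and Seymour~\cite{JT} nevertheless conjectured that $K_t$-odd-minor-free graphs are $(t-1)$-colorable, which was refuted by K\"uhn, Sauermann, Steiner, and Wigderson~\cite{KSSW}.

Improper colorings are better behaved. A coloring has \emph{defect} $\delta$ if its monochromatic components have maximum degree at most $\delta$, and \emph{clustering} $c$ if they have at most $c$ vertices. For a class $\Gcal$, we let $\cdef(\Gcal)$ (resp.\ $\cclu(\Gcal)$) be the least $k$ such that the graphs of $\Gcal$ are $k$-colorable with uniformly bounded defect (resp.\ clustering). For the class $\Gcal_H$ of $H$-minor-free graphs, these numbers are governed by the \emph{connected tree-depth} $\ctd(H)$ (cf.\ Section~\ref{sec-def}). In particular, Liu~\cite{Liu} proved that $\cdef(\Gcal_H)=\ctd(H)-1$. For the class $\Odd{H}$ of $H$-odd-minor-free graphs, Hickingbotham, Kang, Oum, Steiner, and Wood~\cite{HKOSW} proved that
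\[
\ctd(H)-1\leq\cdef(\Odd{H})\leq\cclu(\Odd{H})\leq3\cdot2^{\ctd(H)}-4,
\]
and proposed the following.

\begin{conjecture}[{\cite[Conjecture~2]{HKOSW}}]\label{conj}
Every graph $H$ satisfies $\cclu(\Odd{H})\leq2\,\ctd(H)-2$ and $\cdef(\Odd{H})=\ctd(H)-1$.
\end{conjecture}

Our starting point is the structure theorem of Demaine, Hajiaghayi, and Kawarabayashi, of which we need the following weak form.

\begin{proposition}[{\cite{DHK,Tazari}, see~\cite[Proposition~1.1]{JMST}}]\label{prop-structure}
For every graph $H$ there are integers $t_0,\mu_0$ such that every $H$-odd-minor-free graph $G$ has a tree decomposition in which each node $u$ is of one of two types.
\begin{itemize}
\item Type~1: the bag of $u$ is partitioned into $\alpha(u)$ and $\beta(u)$, where $|\alpha(u)|\leq\mu_0$, the graph $G[\beta(u)]$ is bipartite, and each adhesion at $u$ contains at most one vertex of $\beta(u)$.
\item Type~2: the torso of $u$ is $K_{t_0}$-minor-free.
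\end{itemize}
\end{proposition}

Jaffke, Morelle, Sau, and Thilikos~\cite{JMST} studied \emph{bipartite tree decompositions}, in which all nodes are of Type~1. Their algorithms rest on one idea. Once a solution is fixed on $\alpha(u)$, each child of $u$ communicates with the bag through a single vertex, so it can be traded for a gadget that keeps the bag bipartite. We apply this idea to colorings, with the roles exchanged: we keep the children, copy them as needed, and trade the bipartite part of the bag for a gadget.

\subparagraph{Our results.}
We settle Conjecture~\ref{conj} in the negative, and show that it predicts the right order of magnitude (cf.\ Table~\ref{table-results}).
\begin{itemize}
\item For every $h\geq3$, there is a connected graph $H$ with $\ctd(H)=h$ and $\cdef(\Odd{H})\geq h$ (Corollary~\ref{cor-lower}). Hence Liu's theorem does not extend to odd-minors. The smallest example is the \emph{bowtie}, made of two triangles sharing a vertex. The condition $h\geq3$ is necessary.
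\item Every graph $H$ satisfies $\cclu(\Odd{H})\leq4\,\ctd(H)-4$ (Corollary~\ref{cor-upper}). To our knowledge, no subexponential bound in terms of $\ctd(H)$ was known, even for $\cdef(\Odd{H})$.
\item For every graph $H$, there is an integer $t$ such that $\cclu(\Odd{H})=\cclu(\Odd{H}\cap\Gcal_{K_t})$ (Corollary~\ref{cor-reduction}).
\end{itemize}
We do not decide the clustered inequality of Conjecture~\ref{conj} on its own: our bound is twice the conjectured one.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Previous bounds & Conjecture~\ref{conj} & New bounds\\
\hline
$\cdef(\Odd{H})$ & $[\,h-1,\ 3\cdot2^h-4\,]$ & $h-1$ & $[\,h,\ 4h-4\,]$\\
$\cclu(\Odd{H})$ & $[\,2h-2,\ 3\cdot2^h-4\,]$ & $2h-2$ & $[\,2h-2,\ 4h-4\,]$\\
\hline
\end{tabular}
\caption{The largest value of each parameter over all graphs $H$ with $\ctd(H)=h\geq3$.}
\label{table-results}
\end{table}

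\subparagraph{Related results.}
Ossona de Mendez, Oum, and Wood~\cite{OOW} proved that $\cdef(\Gcal_H)\geq\ctd(H)-1$. Norin, Scott, Seymour, and Wood~\cite{NSSW} gave an exponential upper bound on $\cclu(\Gcal_H)$, as well as graphs $H$ with $\cclu(\Gcal_H)\geq2\,\ctd(H)-2$. Since $\Gcal_H\subseteq\Odd{H}$, both lower bounds hold for odd-minors. Liu's theorem and a result of Liu and Oum~\cite{LO} give $\cclu(\Gcal_H)\leq3\,\ctd(H)-3$.

For cliques, $\cdef(\Gcal_{K_t})=\cclu(\Gcal_{K_t})=t-1$ by results of Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS} and of Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMW}. Improving on~\cite{Kawa,KO,LW}, Steiner~\cite{Steiner23} proved that $\cclu(\Odd{K_t})\leq2t-2$. This yields $\cclu(\Odd{H})\leq2|V(H)|-2$, which remains the better bound when $H$ has fewer than $2\,\ctd(H)-1$ vertices.

\subparagraph{Organization of the paper.}
Section~\ref{sec-overview} outlines the proofs, and Section~\ref{sec-def} collects definitions and known results. Section~\ref{sec-gadget} deals with the bipartite bags, and Section~\ref{sec-upper} completes the upper bound. Section~\ref{sec-lower}, which can be read independently, contains the counterexamples. Open questions are listed in Section~\ref{sec-conclusions}.

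\section{Overview of our techniques}\label{sec-overview}

\subsection{The upper bound}

\subparagraph{Removing the dense bags.}
A connected bipartite graph $C$ inside a bag can be colored like a single edge. We therefore collapse each side of $C$ to one vertex, which inherits the children attached to that side. A clustered coloring may leave an edge monochromatic, so we take many copies of the two vertices, arranged as a forest of stars. Some copy is then colored properly and can be unfolded to a coloring of $C$. The difficulty is to create no odd-minor. We achieve this by choosing $C$ around a large clique minor, so that every kind of child attached to $C$ is plentiful and well linked to that minor. Classifying the children into finitely many kinds is borrowed from protrusion replacement~\cite{meta}.

\subparagraph{Splitting into levels.}
In a graph that excludes a clique minor, we set aside a subgraph of bounded degree, whose edges are called \emph{soft}. Behind any other edge, every small configuration is repeated many times. We then put each vertex in the first \emph{level} where it closes no short odd cycle, except for cycles made of soft edges. A vertex that reaches level $h$ is attached with both parities to each of the lower levels. Repeating this configuration yields any given graph of connected tree-depth $h$ as an odd-minor.

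Extracting a minor from a greedy coloring and many repeated pieces is the strategy of Liu~\cite{Liu}, although we implement it differently. Using bipartite parts to obtain both parities is an idea of Steiner~\cite{Steiner22,Steiner23}.

\subparagraph{Coloring one level.}
In a level, every ball of bounded radius has an independent set whose removal leaves small components. By the theorem of Bonamy et al.~\cite{asdim} on asymptotic dimension, three families of such local solutions cover the level. We spend one color on each family, and a fourth color on the remaining vertices, which form an independent set.

\subsection{The lower bound}

With two colors and bounded defect, two vertices with many common neighbors must receive the same color. This gives a bipartite gadget that simulates equality. A chain of such gadgets forces a vertex to agree with many of its neighbors. Because the gadgets are placed in series, any two odd cycles overlap too much to form a bowtie.

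\section{Definitions}\label{sec-def}

\subsection{Basic definitions}

Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. For a vertex set $B$, we write $N(B)$ for the set of vertices outside $B$ with a neighbor in $B$, and $N[B]=B\cup N(B)$. The function $B\mapsto|N(B)|$ is submodular. A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$. We denote by $\fvs(G)$ the minimum number of vertices whose removal leaves a forest.

In a tree decomposition, an \emph{adhesion} at a node $u$ is the intersection of the bag of $u$ with a neighboring bag. The \emph{torso} of $u$ is the graph induced by its bag, with each adhesion at $u$ made a clique. If all torsos are $K_t$-minor-free, then so is the graph.

In a rooted tree, each vertex is an ancestor of itself. The \emph{closure} of a rooted tree joins each vertex to its other ancestors. The \emph{height} is the maximum number of vertices on a path starting at the root. The \emph{connected tree-depth} $\ctd(H)$ is the least height of a rooted tree whose closure contains $H$. We let $U_{h,d}$ be the closure of the complete $d$-ary tree of height $h$. Thus $H$ is a subgraph of $U_{\ctd(H),|V(H)|}$.

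\subsection{Odd-minors and boundaried graphs}

An \emph{odd $H$-expansion} in $G$ consists of disjoint trees $T_x\subseteq G$, for $x\in V(H)$, each properly colored black and white, and of a monochromatic edge between $T_x$ and $T_y$ for each $xy\in E(H)$. If one exists, then $H$ is an \emph{odd-minor} of $G$. Equivalently, $H$ arises from a subgraph of $G$ by contracting an edge cut (see~\cite[Lemma~3.1]{JMST}). This relation is transitive.

A \emph{$b$-boundaried graph} is a graph with $b$ distinct vertices labeled $1,\ldots,b$. The graph $F\oplus P$ is obtained from two $b$-boundaried graphs by identifying equally labeled vertices. We say that $P$ and $P'$ are \emph{$H$-equivalent} if, for every $F$, either both or none of $F\oplus P$ and $F\oplus P'$ have $H$ as an odd-minor. The existence of an odd $H$-expansion is expressible in monadic second-order logic with edge-set quantifiers, which implies the following.

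\begin{proposition}[\cite{Courcelle,meta}]\label{prop-finite}
For every $H$ and $b$, there are finitely many $H$-equivalence classes of $b$-boundaried graphs.
\end{proposition}

\subsection{Clique minors}

A \emph{$K_t$-minor} is given by $t$ disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}. It is \emph{rooted} at a set $Y$ of size $t$ if each branch set contains exactly one vertex of $Y$.

\begin{proposition}[{\cite[(5.4) and its proof]{GM13}}]\label{prop-rooted}
Let $Y\subseteq V(G)$, and fix a clique minor of $G$ with at least $2|Y|$ branch sets. Suppose that no separation $(L,R)$ of order less than $|Y|$ has $Y\subseteq L$ and a branch set inside $R\setminus L$. Then $G$ has a clique minor rooted at $Y$.
\end{proposition}

Given a linear order on $V(G)$, let $\reach_s(v)$ be the set of vertices $u$ such that some path of length at most $s$ from $v$ to $u$ has $u$ as its smallest vertex.

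\begin{proposition}[\cite{wcol}]\label{prop-order}
For all $t,s$ there is $w$ such that every $K_t$-minor-free graph has a linear order with $|\reach_s(v)|\leq w$ for every vertex $v$.
\end{proposition}

The last result is a special case of the fact that $K_t$-minor-free graphs have asymptotic dimension at most two.

\begin{proposition}[\cite{asdim}]\label{prop-asdim}
For every $t$ there is $r$ such that the vertex set of every $K_t$-minor-free graph $G$ is covered by three families $\Ucal_1,\Ucal_2,\Ucal_3$ of non-empty sets with the following properties. Two vertices of the same set are at distance less than $r$ in $G$, and two distinct sets of the same family are at distance at least four in $G$.
\end{proposition}

\section{Replacing bipartite bags by gadgets}\label{sec-gadget}

We define the gadget in Section~\ref{sec-gadget-def}, show where it can be inserted in Section~\ref{sec-safe}, and apply it along a tree decomposition in Section~\ref{sec-scheme}.

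\subsection{Frames and gadgets}\label{sec-gadget-def}

A \emph{frame} of a graph $G$ consists of disjoint sets $Z,W\subseteq V(G)$ and of pairwise disjoint sets $Q_w\subseteq V(G)\setminus Z$, for $w\in W$, such that $G[W]$ is bipartite and, for each $w\in W$,
\[
Q_w\cap W=\{w\},\qquad N(Q_w\setminus\{w\})\subseteq Z\cup\{w\},\qquad N(w)\subseteq Z\cup W\cup Q_w.
\]
Informally, $Z$ and $W$ are the two parts of a bag of Type~1, and $Q_w$ is what hangs below $w$. We fix a bipartition $(W_1,W_2)$ of $G[W]$, whose parts are called \emph{sides}. The \emph{piece} $P_w$ is the graph $G[Z\cup Q_w]$ without the edges inside $Z$. Its boundary is $Z\cup\{w\}$, where $Z$ is labeled in the same way for all $w$.

Let $S\subseteq W$, let $A=Z\cup S$, and let $C$ be the vertex set of a component of $G[W\setminus S]$ with at least one edge. For $i\in[2]$, let $Q^i$ be the union of the sets $Q_w$ with $w\in C\cap W_i$. Let $J_i$ be obtained from $G[A\cup Q^i]$ by identifying $C\cap W_i$ into one vertex, its \emph{center}. To \emph{attach} a copy of $J_i$ means to add a new copy of $J_i\setminus A$, together with its edges to $A$.

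Let $G_0=G\setminus(Q^1\cup Q^2)$. The graph $G\langle S,C,m\rangle$ is built from $G_0$ as follows. We attach $m$ copies of $J_1$. For each of them, we attach $m$ copies of $J_2$, and join their centers to its center. A copy of $J_1$ together with its $m$ copies of $J_2$ is a \emph{bunch}.

\begin{lemma}[Gadgetization]\label{lem-lift}
If $m>(|A|+1)\cdot c$ and $G\langle S,C,m\rangle$ is $k$-colorable with clustering $c$, then so is $G$.
\end{lemma}

\begin{proof}
The monochromatic components meeting $A$ have at most $|A|\cdot c$ vertices in total. Hence, in some bunch, no vertex outside $A$ has a neighbor of its own color in $A$. Since $m>c$, this bunch contains a copy of $J_2$ whose center is colored differently from the center of the copy of $J_1$.

We keep the coloring of $G_0$, and give each vertex of $Q^1\cup Q^2$ the color of its image in these two copies. No edge of $G[C]$, and no edge between $Q^1\cup Q^2$ and $A$, is monochromatic. So every monochromatic component lies in $G_0$ or in a single set $Q_w$ with $w\in C$. In both cases it embeds into a monochromatic component of $G\langle S,C,m\rangle$.
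\end{proof}

\subsection{Preserving the excluded odd-minor}\label{sec-safe}

We first show how to choose $S$ and $C$. The function $\rho$ below is essentially the rank function of a tangle~\cite{GM10}.

\begin{lemma}\label{lem-link}
For every integer $\tau\geq1$ and every non-decreasing function $q:\mathbb{N}\to\mathbb{N}$, there is $t_1$ with the following property. Let $G$ be a graph with a $K_{t_1}$-minor, each of whose vertices has a \emph{kind} in $[\tau]$. Then there are a set $S\subseteq V(G)$ and a component $G[C]$ of $G\setminus S$ such that
\begin{itemize}
\item[(a)] $G[C]$ has a $K_{|S|+3}$-minor, and
\item[(b)] for every list of at most $q(|S|)$ kinds occurring in $C$, possibly with repetitions, there are distinct vertices $y_1,y_2,\ldots\in C$ of these respective kinds such that $G[C\cup S]$ has a clique minor rooted at $S\cup\{y_1,y_2,\ldots\}$.
\end{itemize}
\end{lemma}

\begin{proof}
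Let $n_0=0$ and $n_{j+1}=\tau n_j+q(\tau n_j)+1$. Let $n=n_{\tau+1}$ and $t_1=3n+3$, and fix a $K_{t_1}$-minor of $G$. If $|S|<t_1$, then the branch sets disjoint from $S$ lie in one component of $G\setminus S$, whose vertex set we denote by $\bigc(S)$. For $Y\subseteq V(G)$, let $\rho(Y)$ be the least size of such a set $S$ with $\bigc(S)\cap Y=\emptyset$, or $+\infty$ if there is none. We call $Y$ \emph{free} if $\rho(Y)=|Y|$.

Let $V_i$ be the set of vertices of kind $i$. There is $j\in\{0,\ldots,\tau\}$ such that none of the $\tau$ values $\rho(V_i)$ lies in the interval $(n_j,n_{j+1}]$. We call a kind $i$ \emph{rare} if $\rho(V_i)\leq n_j$, and let $V^\ast$ be the set of vertices of rare kinds. Since $\bigc(S\cup S')\subseteq\bigc(S)\cap\bigc(S')$, we have $\rho(V^\ast)\leq\tau n_j$. Let $S$ attain $\rho(V^\ast)$, and let $C=\bigc(S)$. Then $C$ contains no vertex of a rare kind. It contains at least $2n+3$ branch sets, which proves~(a).

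If $\bigc(S')$ avoids $S$, then $\bigc(S')\subseteq C$, and so $|S'|\geq|S|$ by the choice of $S$. Thus $S$ is free.

\begin{claim}\label{cl-extend}
If $Y\supseteq S$ is free, $|Y|<n_{j+1}$, and $i$ is not rare, then $Y\cup\{y\}$ is free for some $y\in(V_i\cap C)\setminus Y$.
\end{claim}

\begin{cproof}
Among the sets $S'$ with $|S'|\leq|Y|$ and $\bigc(S')\cap Y=\emptyset$, which include $Y$ itself, choose one for which $B'=\bigc(S')$ is minimal. We have $B'\subseteq C$. Since $\rho(V_i)>|S'|$, there is $y\in V_i\cap B'$.

Suppose that $Y\cup\{y\}$ is not free. Then $B''=\bigc(S'')$ avoids $Y\cup\{y\}$ for some $S''$ with $|S''|\leq|Y|$. As $|S'\cup S''|<t_1$, the set $B'\cap B''$ contains a branch set. Observe that $\bigc(N(B))\subseteq B$ whenever $B$ contains a branch set and $|N(B)|<t_1$. Since $Y$ is free, this gives $|N(B'\cup B'')|\geq|Y|$. By submodularity,
\[
|N(B'\cap B'')|\leq|N(B')|+|N(B'')|-|N(B'\cup B'')|\leq|Y|.
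\]
But $\bigc(N(B'\cap B''))\subseteq B'\setminus\{y\}$, which contradicts the choice of $S'$.
\end{cproof}

Given a list as in~(b), we apply Claim~\ref{cl-extend} once per entry. This yields a free set $Y=S\cup\{y_1,y_2,\ldots\}$ of size less than $n$. Let $(L,R)$ be a separation of $G[C\cup S]$ with $Y\subseteq L$ and with a branch set inside $R\setminus L$. Then $R\setminus L\subseteq C$, so all neighbors of $R\setminus L$ in $G$ belong to $L\cap R$. As $Y$ is free, $|L\cap R|\geq|Y|$. Proposition~\ref{prop-rooted}, applied to $G[C\cup S]$ and the branch sets inside $C$, proves~(b).
\end{proof}

\begin{lemma}[Safe reduction]\label{lem-safe}
For every graph $H$ and every $\mu$, there is $t_1$ with the following property. Let $G$ be an $H$-odd-minor-free graph with a frame such that $|Z|\leq\mu$ and $G[W]$ has a $K_{t_1}$-minor. Then $S$ and $C$ can be chosen so that $G[C]$ has a $K_{|S|+3}$-minor and $G\langle S,C,m\rangle$ is $H$-odd-minor-free for every $m$.
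\end{lemma}

\begin{proof}
Let the kind of $w\in W$ consist of its side and of the $H$-equivalence class of $P_w$. By Proposition~\ref{prop-finite}, the number of kinds is bounded in terms of $H$ and $\mu$. Let $p=|V(H)|$. Given an integer $x$, we set $a=\mu+x$ and
\[
q_1=p(a+1),\quad q_2=p(a+q_1+1),\quad q_3=p(a+q_1+q_2+1),\quad q(x)=q_1+q_2+q_3+pa.
\]
We take $t_1$, $S$, and $C$ from Lemma~\ref{lem-link} applied to $G[W]$, and from now on $x=|S|$.

The graph $G\langle S,C,m\rangle$ is the union of $G_0$, of copies of pieces, each glued along $Z$ and a center, and of \emph{links}, that is, edges from a center to another center or to $S$. Suppose that it has $H$ as an odd-minor, and let $\Gamma$ be a minimal subgraph with this property.

\medskip\noindent\textbf{Few pieces are used.}
The graph $\Gamma$ is the union of the trees and edges of an odd $H$-expansion, and every leaf of a non-trivial tree is incident with one of these edges. So $\Gamma$ has at most $p$ components and maximum degree at most $p$. Deleting $z$ vertices from $\Gamma$ thus leaves at most $p(z+1)$ components.

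Each component of $\Gamma\setminus A$ contains at most one center of a copy of $J_1$, so $\Gamma$ contains at most $q_1$ such centers. Once these are deleted too, each component contains at most one center, so $\Gamma$ contains at most $q_2$ other centers. Once all centers are deleted, at most $q_3$ components remain, each inside $G_0$ or inside one copy of a piece. Moreover, $\Gamma$ has at most $pa$ edges between $Z$ and the centers.

Hence there is a set $\Pcal$ of at most $q(|S|)$ copies of pieces such that $\Gamma\subseteq G'$, where $G'$ is the union of $G_0$, the members of $\Pcal$, and the links between their vertices.

\medskip\noindent\textbf{Moving the pieces.}
By Lemma~\ref{lem-link}(b), there are distinct vertices $y_P\in C$, for $P\in\Pcal$, such that $y_P$ has the kind of the vertex whose piece was copied to give $P$, and $G[C\cup S]$ has a clique minor rooted at $S\cup\{y_P\mid P\in\Pcal\}$. In $G'$, we replace each $P\in\Pcal$, one at a time, by the $H$-equivalent piece $P_{y_P}$. The resulting graph $G''$ still has $H$ as an odd-minor.

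\medskip\noindent\textbf{Finding $G''$ in $G$.}
For $z\in S$, let $B_z$ be the branch set rooted at $z$. For a center $z$ of $G''$, let $B_z$ be the union of the branch sets rooted at the vertices $y_P$ with $P$ glued at $z$. The sets $B_z$ are disjoint, connected, and pairwise adjacent, and the roots in each $B_z$ lie on one side. We color black the vertices of each $B_z$ that lie on the other side, and we color white all remaining vertices of $G$.

Consider the subgraph of $G$ formed by $G_0$, the pieces $P_{y_P}$, a spanning tree of each $G[B_z]$, and one edge between $B_z$ and $B_{z'}$ for each link $zz'$ of $G''$. The edges of the spanning trees are bichromatic, since $G[W]$ is bipartite. The graph $G_0$ and the pieces meet the sets $B_z$ only in roots, so they are entirely white. For a link $zz'$, the roots of $B_z$ and those of $B_{z'}$ are on opposite sides, so every edge between these two sets is monochromatic.

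The spanning trees therefore form an edge cut of this subgraph, and contracting it gives $G''$. Hence $H$ is an odd-minor of $G$, a contradiction.
\end{proof}

\subsection{General reduction scheme}\label{sec-scheme}

We now process the decomposition of Proposition~\ref{prop-structure} from the leaves to the root.

\begin{corollary}\label{cor-reduction}
For every graph $H$ there is $t$ such that the following holds for all $k$ and $c$. If every graph in $\Odd{H}\cap\Gcal_{K_t}$ is $k$-colorable with clustering $c$, then so is every graph in $\Odd{H}$.
\end{corollary}

\begin{proof}
Let $t_0,\mu_0$ be given by Proposition~\ref{prop-structure}, and let $\mu=\mu_0+1$. Let $t_1$ be given by Lemma~\ref{lem-safe}, and let $t=\max\{t_0,t_1+\mu\}$.

We call a rooted tree decomposition \emph{good} if it is as in Proposition~\ref{prop-structure}, with $\mu$ in place of $\mu_0$, and the adhesion of each node $u$ of Type~1 with its parent is contained in $\alpha(u)$. Every $G\in\Odd{H}$ has a good decomposition, obtained by moving at most one vertex from each $\beta(u)$ to $\alpha(u)$. A node $u$ of Type~1 is \emph{dense} if $G[\beta(u)]$ has a $K_{t_1}$-minor. We use induction on the sum of $\fvs(G[\beta(u)])$ over the dense nodes.

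The torso of a node $u$ of Type~1 becomes $G[\beta(u)]$ after deleting $\alpha(u)$. So if no node is dense, then $G$ is $K_t$-minor-free, and we are done.

Otherwise, let $u$ be a deepest dense node, let $Z=\alpha(u)$, and let $W=\beta(u)$. For $w\in W$, consider the subtrees rooted at the children of $u$ whose bag contains $w$. Let $Q_w$ consist of $w$ and of the vertices outside $Z\cup W$ that appear in these subtrees. This defines a frame. Take $S$ and $C$ from Lemma~\ref{lem-safe}, and let $G'=G\langle S,C,m\rangle$ with $m>(\mu+|S|+1)\cdot c$. Then $G'\in\Odd{H}$, and by Lemma~\ref{lem-lift} it suffices to color $G'$.

We decompose $G'$ as follows. In the bag of $u$, we replace $C$ by the set of centers, turning $W$ into a set $W'$ that again induces a bipartite graph. For $w\in C$, we replace each subtree attached at $w$ by one copy for each copy of $P_w$. Inside a copied bag, the only possible new edges join a center to $Z$. Both ends of such an edge lie in the adhesion with the parent, so neither the torso nor the bipartite part changes. The decomposition is thus good, and no copied node is dense.

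The centers induce a forest, and their other neighbors in $W'$ belong to $S$. As $G[C]$ has a $K_{|S|+3}$-minor, we have $\fvs(G[C])>|S|$. With $W_0=W\setminus(S\cup C)$, we get
\[
\fvs(G'[W'])\leq\fvs(G[W_0])+|S|<\fvs(G[W_0])+\fvs(G[C])\leq\fvs(G[W]).
\]
Hence the induction hypothesis applies to $G'$.
\end{proof}

\section{A linear upper bound}\label{sec-upper}

By Corollary~\ref{cor-reduction}, we may now work with $K_t$-minor-free graphs.

\subsection{Blow-ups}

Let $X$ be a connected graph whose vertices are linearly ordered. For $x\in V(X)$, let $D_x$ be the vertex set of the component containing $x$ in the subgraph induced by $\{y\mid y\geq x\}$. The \emph{elimination tree} of $X$ is the tree on $V(X)$, rooted at the smallest vertex, in which $D_x$ is the set of descendants of $x$. Ancestors and parents always refer to this tree. We use two immediate facts.
\begin{itemize}
\item The smallest vertex of a connected subgraph of $X$ is an ancestor of all its vertices.
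\item If $x$ is not the root, then its parent is the largest vertex of $N_X(D_x)$.
\end{itemize}

Let $M$ be a set of non-root vertices of $X$, and let $M(x)$ be the set of ancestors of $x$ in $M$. The \emph{blow-up} $X^{M,m}$ has a vertex $(x,f)$ for each $x\in V(X)$ and each function $f:M(x)\to[m]$. Two vertices $(x,f)$ and $(y,g)$ are adjacent if $xy\in E(X)$ and $f$ and $g$ agree on their common domain. Equivalently, we go through the vertices $x\in M$ in increasing order, and replace each current copy of $D_x$ by $m$ copies with the same outside neighbors.

\begin{lemma}\label{lem-blowup}
For all $t,s,m$, there is $\Delta$ such that every $K_t$-minor-free graph $G$ has a linear order and a function $\sigma:V(G)\to V(G)$, with $\sigma(v)\leq v$ for all $v$, satisfying the following.
\begin{itemize}
\item[(i)] Call an edge $uv$ with $u<v$ \emph{soft} if $\sigma(v)\leq u$. Then each vertex is incident with at most $\Delta$ soft edges.
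\item[(ii)] Each connected subgraph $X$ of $G$ with at most $s$ vertices has a set $M$ of non-root vertices such that $G$ contains a subgraph isomorphic to $X^{M,m}$, and $M(u)\neq M(v)$ whenever $u$ is an ancestor of $v$ with $u<\sigma(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $w$ and the order from Proposition~\ref{prop-order}, and let $\kappa=wsm^s+1$. A \emph{branch} is a pair $(X,x)$, where $X$ is a connected subgraph of $G$ with at most $s$ vertices and $x$ is a non-root vertex of $X$. Its \emph{top} is $x$, its \emph{body} is $D_x$, and its \emph{base} is $N_X(D_x)$. We define two notions by induction on the size of the body.
\begin{itemize}
\item The \emph{shape} of $(X,x)$ is the isomorphism class of the ordered graph formed by the edges of $X$ meeting $D_x$, in which we record the set $D_x$ and the vertices $y\in D_x\setminus\{x\}$ such that $(X,y)$ is heavy.
\item Two branches are \emph{similar} if they have the same shape and the same base. A branch is \emph{heavy} if the branches similar to it have at least $\kappa$ distinct tops.
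\end{itemize}
The number of shapes is at most some $\theta$ depending only on $s$. The shape of $(X,x)$ determines the shape of $(X,y)$ for every $y\in D_x$.

For each $X$, let $M$ be the set of vertices $x$ such that $(X,x)$ is heavy. Let $\sigma(v)$ be the smallest vertex $u$ such that, for some $X$, the vertex $u$ is an ancestor of $v$ and $M(u)=M(v)$. Then $\sigma(v)\leq v$, and the last assertion of~(ii) holds by definition.

\medskip\noindent\textbf{Soft edges.}
Write $u\to v$ if some branch that is not heavy has top $v$, and $u$ is the largest vertex of its base. Such a base is a subset of $\reach_s(u)$, as shown by paths through the body. So, given $u$, there are at most $2^w\theta\kappa$ vertices $v$ with $u\to v$. Every $v$ is reached from $\sigma(v)$ by fewer than $s$ arrows. Hence each vertex has at most $\lambda=(2^w\theta\kappa+1)^s$ preimages under $\sigma$.

Let $uv$ be a soft edge with $u<v$. Then $u\in\reach_s(v)$. There is also a path of length less than $s$ from $v$ to $\sigma(v)$ whose smallest vertex is $\sigma(v)$. Since $\sigma(v)\leq u$, it follows that $\sigma(v)\in\reach_s(u)$. This proves~(i) with $\Delta=w+w\lambda$.

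\medskip\noindent\textbf{The blow-up.}
Starting from $X$, we process the vertices of $M$ in increasing order, and build the blow-up inside $G$. We maintain the following invariant. For each unprocessed $x\in M$, every current copy of $D_x$ is the body of a heavy branch that has the shape of $(X,x)$ and whose base is the corresponding copy of $N_X(D_x)$.

To process $x$, we take each of these heavy branches and add, one at a time, $m-1$ similar branches whose bodies avoid the current graph. This is possible. Indeed, the current graph has at most $sm^s$ vertices, and if a vertex $z$ is in the body of a branch, then the top of that branch is in $\reach_s(z)$. So fewer than $\kappa$ tops are ruled out. The invariant is preserved, because a shape determines the shapes and the heaviness of the branches inside it. The final graph is isomorphic to $X^{M,m}$.
\end{proof}

\subsection{Partitioning into levels}

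\begin{lemma}\label{lem-levels}
For all $t,d,\ell$ and $h\geq2$, there is $\Delta$ such that the following holds. Every graph $G$ that is $K_t$-minor-free and $U_{h,d}$-odd-minor-free has a spanning subgraph $F$ of maximum degree at most $\Delta$, and a partition $(V_1,\ldots,V_{h-1})$ of its vertices, such that every odd cycle of length at most $\ell$ in some $G[V_i]$ is contained in $F$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-blowup} with $s=(\ell+1)^{h-1}$ and $m=d+1$, and let $F$ consist of the soft edges. A cycle is \emph{bad} if it is odd, has length at most $\ell$, and is not contained in $F$.

We process the vertices $x$ in non-decreasing order of $\sigma(x)$. The \emph{level} of $x$ is the least $i\geq1$ such that no bad cycle consists of $x$ and of already processed vertices of level $i$. Then no level contains a bad cycle. Moreover, if $x$ has level $j$, then for each $i<j$ we may fix a bad cycle $C(x,i)$ that excluded $x$ from level $i$. This cycle has an edge $ay$ with $a<y$ that is not soft, and so $a<\sigma(y)\leq\sigma(x)$. Thus
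\begin{equation}\label{eq-up}
C(x,i)\setminus\{x\}\text{ contains a vertex smaller than }\sigma(x).
\end{equation}

It remains to show that no vertex has level $h$, as then no vertex has a larger level either. Suppose that $v$ has level $h$. Let $X$ be the smallest subgraph that contains $v$ and contains all cycles $C(x,i)$ for each of its vertices $x$. It is connected, and $v$ is its only vertex of level $h$. By induction on $j$, a vertex of level $j$ generates at most $(\ell+1)^{j-1}$ vertices, so $|V(X)|\leq s$. Let $M$ be given by Lemma~\ref{lem-blowup}(ii). For a set $A$ that is connected in $X$, let $\depth(A)=|M(\min A)|$.

\begin{claim}\label{cl-depth}
There are disjoint sets $A_1,\ldots,A_{h-1}\subseteq V(X)\setminus\{v\}$, each connected in $X$ and containing one of the paths $C(v,i)\setminus\{v\}$, such that each $\min A_j$ is an ancestor of $v$ and
\[
\depth(A_1)<\cdots<\depth(A_{h-1})<\depth(\{v\}).
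\]
\end{claim}

\begin{cproof}
A \emph{cell} of level $i$ is the vertex set of a component of the subgraph of $X$ induced by level $i$. Let $Q$ be a cell of level $j$, let $x=\min Q$, and let $i<j$. We denote by $Q(i)$ the cell of level $i$ that contains $C(x,i)\setminus\{x\}$. It is adjacent to $x$, and $\min Q(i)<\sigma(x)$ by~\eqref{eq-up}. Hence $\min Q(i)$ is an ancestor of $x$, and Lemma~\ref{lem-blowup}(ii) gives $\depth(Q(i))<\depth(Q)$.

We grow $h-1$ disjoint connected unions of cells, starting from the cells $Q(1),\ldots,Q(h-1)$ for $Q=\{v\}$. The \emph{head} of a set is the cell that was added to it last. Initially, all sets are \emph{active}. We maintain three properties.
\begin{itemize}
\item The smallest vertex of each set lies in its head and is an ancestor of $v$.
\item The heads of the active sets have distinct levels.
\item Every other cell used so far has greater depth than all these heads.
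\end{itemize}

In one step, let $\gamma$ be the largest depth of the head of an active set. Let $Q_1,\ldots,Q_k$ be the heads of depth $\gamma$ of active sets, with levels $i_1<\cdots<i_k$. We deactivate the set with head $Q_1$. For $2\leq j\leq k$, we add the cell $Q_j(i_{j-1})$ to the set with head $Q_j$.

The new cells have depth less than $\gamma$, so they differ from all used cells of depth at least $\gamma$. The other used cells are heads of active sets, whose levels are not among $i_1,\ldots,i_k$. Hence the new cells were unused, and they have distinct levels. So the sets remain disjoint, and the three properties are preserved.

Each step deactivates one set, of depth $\gamma$, and leaves only active sets of smaller depth. After $h-1$ steps, we number the sets by increasing depth.
\end{cproof}

\begin{claim}\label{cl-model}
$U_{h,d}$ is an odd-minor of $X^{M,m}$.
\end{claim}

\begin{cproof}
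Let $A_h=\{v\}$ and $M_j=M(\min A_j)$, so that $M_1\subsetneq\cdots\subsetneq M_h$. For $2\leq j\leq h$, choose $p_j\in M_j\setminus M_{j-1}$. For $j<h$, let $T_j$ be a spanning tree of $X[A_j]$ that contains one of the paths $C(v,i)\setminus\{v\}$, and color $T_j$ properly in black and white. This path has odd length, so $v$ has neighbors of both colors in $T_j$.

We identify the vertices of $U_{h,d}$ with the sequences $\pi=(\pi_2,\ldots,\pi_j)\in[d]^{j-1}$, for $j\in[h]$, so that each sequence is adjacent to its proper prefixes. Given such a $\pi$, let $f_\pi:M_j\to[m]$ map $p_i$ to $\pi_i$ for $2\leq i\leq j$, and all other elements to $1$. Let $g_\pi$ extend $f_\pi$ to $M_h$ with the value $d+1$. The vertices $v_\pi=(v,g_\pi)$ are pairwise distinct, and we color them white.

For $j<h$, let $B_\pi$ be the subgraph of $X^{M,m}$ formed by the vertices $(x,g)$ such that $x\in A_j$ and $g$ extends $f_\pi$, and by the edges between them that project to edges of $T_j$. It inherits a proper coloring from $T_j$. It is connected: extending $g$ to $M$ lifts the path of $T_j$ from $x$ to $\min A_j$ to a path from $(x,g)$ to $(\min A_j,f_\pi)$. The graphs $B_\pi$ are pairwise disjoint and contain no copy of $v$.

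Let $\pi'$ be a prefix of $\pi$, possibly $\pi$ itself, for which $B_{\pi'}$ is defined. Then $g_\pi$ extends $f_{\pi'}$, so $v_\pi$ has neighbors of both colors in $B_{\pi'}$. For $j<h$, the tree representing $\pi$ is a spanning tree of $B_\pi$, with $v_\pi$ attached to a black vertex. For $j=h$, it is $v_\pi$ alone. For each proper prefix $\pi'$ of $\pi$, an edge from $v_\pi$ to a white vertex of $B_{\pi'}$ is monochromatic. This is an odd $U_{h,d}$-expansion.
\end{cproof}

Since $G$ contains $X^{M,m}$, Claim~\ref{cl-model} contradicts the hypothesis on $G$.
\end{proof}

\subsection{Coloring a level}

We begin with graphs of bounded radius. It is essential that the length $\ell$ below does not depend on $\Delta$, because $\Delta$ depends on $\ell$ in Lemma~\ref{lem-levels}.

\begin{lemma}\label{lem-ball}
Let $G$ be a connected graph of radius at most $r$, and let $\ell=(r+1)(2r+1)$. Suppose that a spanning subgraph $F$ of maximum degree at most $\Delta$ contains all odd cycles of $G$ of length at most $\ell$. Then $G$ has an independent set $I$ such that each component of $G\setminus I$ has at most $(\Delta+1)^r$ vertices.
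\end{lemma}

\begin{proof}
Let $L=2r+1$. For an edge $e$, let $g(e)$ be the length of a shortest odd cycle through $e$, or $+\infty$ if there is none. Thus $e\in E(F)$ whenever $g(e)\leq\ell$. We first observe that
\begin{equation}\label{eq-lip}
g(e')\leq g(e)+L\quad\text{if $e$ and $e'$ lie on a common cycle $C$ of length at most $L$.}
\end{equation}
Indeed, let $O$ be a shortest odd cycle through $e$, and suppose that $e'\notin E(O)$. Since $C$ and $O$ share at least two vertices, $e'$ lies on a subpath of $C$ that meets $O$ exactly in its two ends. This path forms an odd cycle with one of the two arcs of $O$.

Let $T$ be a breadth-first search tree of $G$ in which all vertices are at distance at most $r$ from the root. If $x$ is at distance $j\geq1$ from the root, we call the edge $e_x$ from $x$ to its parent \emph{low} if $g(e_x)\leq jL$. We define $I$ from the root down. The root is not in $I$, and another vertex $x$ is in $I$ if and only if its parent is not in $I$ and $e_x$ is not low.

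A low edge belongs to $F$ and has at most one end in $I$. Any other edge of $T$ has exactly one end in $I$. Now let $xy\in E(G)\setminus E(T)$, and let $C$ be its fundamental cycle. It has length at most $L$ and contains $e_x$ and $e_y$.

\medskip\noindent\textbf{Suppose first that $C$ has no low edge.}
Then $C$ is even, as otherwise $g(e_x)\leq L$. Membership in $I$ alternates along the path $C-xy$, which has odd length. So exactly one of $x$ and $y$ is in $I$.

\medskip\noindent\textbf{Otherwise, $C$ has a low edge $e_z$.}
By symmetry, we may assume that $z$ is an ancestor of $x$ in $T$. Either $z=x$, or $x$ is farther from the root than $z$. In both cases $e_x$ is low, in the latter by~\eqref{eq-lip}. So $x\notin I$. Again by~\eqref{eq-lip}, every edge $e$ of $C$ has $g(e)\leq rL+L=\ell$, and so $C\subseteq F$.

\medskip
Hence $I$ is independent, and both ends of each edge of $G\setminus I$ lie in the same component of $T\cap F$. Such a component has at most $1+\Delta+\cdots+\Delta^r\leq(\Delta+1)^r$ vertices.
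\end{proof}

\begin{lemma}\label{lem-four}
For every $t$, there are $r$ and $\ell$ such that the following holds for every $\Delta$. Let $G$ be a $K_t$-minor-free graph whose odd cycles of length at most $\ell$ all lie in a subgraph of maximum degree at most $\Delta$. Then $G$ is $4$-colorable with clustering $(\Delta+1)^r$.
\end{lemma}

\begin{proof}
Take $r$ and $\Ucal_1,\Ucal_2,\Ucal_3$ from Proposition~\ref{prop-asdim}, and let $\ell=(r+1)(2r+1)$. For each set $U$ of these families, $N[U]$ is contained in a ball of radius $r$. Let $I_U$ be given by Lemma~\ref{lem-ball} for the subgraph induced by that ball. We give each vertex $v$ the least color $i\in[3]$ such that $v\in N[U]\setminus I_U$ for some $U\in\Ucal_i$, and color $4$ if there is no such $i$.

Each edge is contained in some $N[U]$ and has an end outside $I_U$. So the vertices of color $4$ form an independent set. For $i\in[3]$, the sets $N[U]$ with $U\in\Ucal_i$ are pairwise disjoint and non-adjacent. Thus each component of color $i$ lies in a single set $N[U]\setminus I_U$, and has at most $(\Delta+1)^r$ vertices.
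\end{proof}

Combining Lemma~\ref{lem-levels} and Lemma~\ref{lem-four} with Corollary~\ref{cor-reduction} gives the upper bound.

\begin{corollary}\label{cor-upper}
For every non-empty graph $H$, we have $\cdef(\Odd{H})\leq\cclu(\Odd{H})\leq4\,\ctd(H)-4$.
\end{corollary}

\begin{proof}
Let $h=\ctd(H)$ and $d=|V(H)|$. If $h=1$, then $\Odd{H}$ contains only the empty graph, so assume that $h\geq2$. We take $t$ from Corollary~\ref{cor-reduction}, then $r$ and $\ell$ from Lemma~\ref{lem-four}, and then $\Delta$ from Lemma~\ref{lem-levels}.

Let $G\in\Odd{H}\cap\Gcal_{K_t}$. Since $H\subseteq U_{h,d}$, the graph $G$ is $U_{h,d}$-odd-minor-free. Lemma~\ref{lem-levels} splits it into $h-1$ induced subgraphs to which Lemma~\ref{lem-four} applies. Using four separate colors on each, we get a $(4h-4)$-coloring with clustering $(\Delta+1)^r$. By Corollary~\ref{cor-reduction}, every graph of $\Odd{H}$ has such a coloring.
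\end{proof}

\section{Counterexamples of bounded treewidth}\label{sec-lower}

Let $H_3$ be the bowtie. For $\delta\geq0$, we define a graph $G_{3,\delta}$ as follows. We start from a star with center $x_0$ and leaves $x_1,\ldots,x_{\delta+1}$. For each $i\in[\delta+1]$, we add a set $Y_i$ of $2\delta+1$ new vertices, each adjacent exactly to $x_{i-1}$ and $x_i$. This graph has treewidth two.

\begin{lemma}\label{lem-bowtie}
The graph $G_{3,\delta}$ is $H_3$-odd-minor-free and is not $2$-colorable with defect $\delta$.
\end{lemma}

\begin{proof}
Consider a $2$-coloring with defect $\delta$. If $x_{i-1}$ and $x_i$ had different colors, then one of them would share its color with at least $\delta+1$ vertices of $Y_i$. So $x_0,\ldots,x_{\delta+1}$ all have the same color. But then $x_0$ has $\delta+1$ neighbors of its own color, a contradiction.

Let $X=\{x_0,\ldots,x_{\delta+1}\}$, and note that every edge has an end in $X$. The graph $G_{3,\delta}\setminus Y_1$ is bipartite, with $X\setminus\{x_0\}$ as one side. Hence each odd cycle $C$ meets $Y_1$, and so contains $x_0$ and $x_1$. In $G_{3,\delta}\setminus\{x_0\}$, every path from $x_1$ to $x_i$ contains $x_1,\ldots,x_i$. Therefore $V(C)\cap X=\{x_0,\ldots,x_i\}$ for some $i$. In particular, the intersections of any two odd cycles with $X$ are comparable by inclusion.

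Suppose that there is an odd $H_3$-expansion. Each triangle of $H_3$ gives a cycle through the three corresponding trees. This cycle has exactly three monochromatic edges, so it is odd. It contains an edge between the two trees that do not represent the center of $H_3$. One end of this edge is in $X$, and it does not lie on the cycle given by the other triangle. So each of the two odd cycles contains a vertex of $X$ that the other one avoids, a contradiction.
\end{proof}

We lift this example with the standard construction of~\cite{EKKOS}. For $h\geq3$, let $H_{h+1}$ consist of two disjoint copies of $H_h$ and a vertex adjacent to all their vertices. Let $G_{h+1,\delta}$ consist of $\delta+1$ disjoint copies of $G_{h,\delta}$ and a vertex adjacent to all their vertices. Then $H_h$ is connected and $K_h\subseteq H_h\subseteq U_{h,2}$, so $\ctd(H_h)=h$. The graph $G_{h,\delta}$ has treewidth at most $h-1$.

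\begin{lemma}\label{lem-lower}
For all $h\geq3$ and $\delta\geq0$, the graph $G_{h,\delta}$ is $H_h$-odd-minor-free and is not $(h-1)$-colorable with defect $\delta$.
\end{lemma}

\begin{proof}
We use induction on $h$, with Lemma~\ref{lem-bowtie} as the base case. Let $z$ be the vertex added to form $G_{h+1,\delta}$.

In an $h$-coloring of $G_{h+1,\delta}$ with defect $\delta$, some copy of $G_{h,\delta}$ avoids the color of $z$. This copy uses at most $h-1$ colors, contradicting the induction hypothesis.

In an odd $H_{h+1}$-expansion, at most one tree contains $z$. Deleting any one vertex of $H_{h+1}$ leaves a copy of $H_h$, so $H_h$ is an odd-minor of $G_{h+1,\delta}\setminus\{z\}$. As $H_h$ is connected, it is an odd-minor of $G_{h,\delta}$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor-lower}
For every $h\geq3$, we have $\cdef(\Odd{H_h})\geq h=\ctd(H_h)$. In particular, Conjecture~\ref{conj} is false.
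\end{corollary}

The same lower bound holds for every graph of connected tree-depth $h$ that contains $H_h$, such as $U_{h,d}$ with $d\geq2$. The range of $h$ cannot be extended. The case $h=1$ is trivial. If $\ctd(H)=2$, then $H$ is a subgraph of a star, so the graphs of $\Odd{H}$ have bounded degree and one color suffices.

\section{Further research}\label{sec-conclusions}

Our examples exceed the conjectured number of colors by one, and we do not know whether a larger gap is possible. Is $\cdef(\Odd{H})\leq\ctd(H)$ for every graph $H$? If so, it would remain to characterize the graphs $H$ for which the extra color is needed.

The inequality $\cclu(\Odd{H})\leq2\,\ctd(H)-2$ remains open. Lemma~\ref{lem-levels} produces the right number of levels, and the factor two is lost entirely in Lemma~\ref{lem-four}. For graphs of bounded treewidth, two families suffice in Proposition~\ref{prop-asdim} by~\cite{asdim}, so the same proof uses $3\,\ctd(H)-3$ colors. Reaching the conjectured bound seems to require sharing colors between levels.

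Finally, the clustering that we obtain is very large, mainly because of Proposition~\ref{prop-finite} and Lemma~\ref{lem-link}. It would be interesting to obtain $O(\ctd(H))$ colors with a clustering that is polynomial in $|V(H)|$.

\end{document}
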